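\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\id}{\,\mathrm{d}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{D'Atri spaces, half-turns and the total scalar curvature of tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B.~Csik\'os, A.~Elnashar, and M.~Horv\'ath showed in \cite{CEH} that the $3$-dimensional D'Atri spaces are exactly those Riemannian $3$-manifolds in which the total scalar curvature of a tube is determined by its radius and the length of its central curve. We give a simpler proof, using only basic curvature identities, the Jacobi equation and the Gauss--Bonnet theorem. The total scalar curvature of a tube is expressed by the flux of the Ricci tensor through the two discs at its ends. If the leading term of this flux vanishes identically, then a half-turn of the disc shows that the whole flux vanishes. The argument also yields the theorem of \cite{CEH} on cylinders.
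\end{abstract}

\maketitle

\section{Introduction}

H.~Hotelling \cite{Hotelling} discovered that bending a curve in a Euclidean space or a sphere does not change the volume of a thin tube about it. According to B.~Csik\'os and M.~Horv\'ath \cite{tube1}, \cite{tube2}, this phenomenon characterizes harmonic manifolds, and from dimension $4$ on, so does its analogue for the total scalar curvature of the tube. Dimension $3$, whose special role had been noticed by L.~Gheysens and L.~Vanhecke \cite{GV}, was settled by B.~Csik\'os, A.~Elnashar, and M.~Horv\'ath \cite{CEH}. There the condition on the total scalar curvature characterizes the larger class of D'Atri spaces. In a complete manifold of bounded curvature, it even suffices to test tubes about geodesics. These results are Theorems \ref{thm:tubes} and \ref{thm:cylinders} below, the first being the main theorem.

The only earlier proof known to us is that of \cite{CEH}. It passes through a characterization of D'Atri spaces by hemispheres, valid in all dimensions, and treats all Taylor coefficients of the volume density by induction. It relies on the Steiner formula of E.~Abbena, A.~Gray, and L.~Vanhecke \cite{AGV}, the expansions of B.-Y.~Chen and L.~Vanhecke \cite{CV}, the analyticity theorem of Z.~I.~Szab\'o \cite{Szabo}, and the injectivity of the hemispherical transform on odd functions. For cylinders, it also needs the expansion in \cite[Thm.~5.1]{GV} and the theorem of H.~Pedersen and P.~Tod \cite{PT} that a $3$-manifold with cyclic parallel Ricci tensor is a D'Atri space.

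Our aim is to prove both theorems without any of these results. Lemma \ref{lem:flux} expresses the total scalar curvature of hemispheres and tubes by a single quantity, the flux of the Ricci tensor through a geodesic disc. The leading coefficient of this flux is a multiple of $\kappa$, the derivative along a geodesic of the sectional curvature of its normal plane. Each hypothesis in question quickly gives $\kappa\equiv0$. By Theorem \ref{thm:halfturn}, this one equation provides a half-turn reversing any given tangent vector. The half-turn makes the volume density even, and it makes the flux zero because it turns the disc over. No higher coefficient has to be considered, and all admissible radii are covered at once.

Theorem \ref{thm:halfturn} is not new in substance. It contains the theorem of Pedersen and Tod, and the half-turns are familiar from the classification of O.~Kowalski \cite{Kowalski} and the work of J.~Berndt and L.~Vanhecke \cite{BV} on weakly symmetric spaces. We prove it directly from the Ricci identity, with no classification. The use of the Gauss--Bonnet theorem and the bounded polynomial argument for cylinders come from \cite{CEH}, and the idea of varying the acceleration of the central curve comes from \cite{tube1}.

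The proofs are complete at the end of Section \ref{sec:tubes}. The characterization by hemispheres in arbitrary dimension is no longer needed for them, but its proof can also be shortened, and we do this separately in Section \ref{sec:any}.

\section{Notations}

Throughout, $M$ is a smooth connected Riemannian manifold of dimension $n\geq3$, with Levi-Civita connection $\nabla$, curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, Ricci tensor $\rho$ and scalar curvature $\tau$. We write $K(\sigma)$ for the sectional curvature of a plane $\sigma$, $S_p$ for the unit sphere of $T_pM$, and $\gamma_u$ for the geodesic with initial velocity $u$. Regular curves are parameterized by arc length.

For $u\in S_p$ and $0<r<\inj(p)$, the \emph{geodesic hemisphere} $\mathcal S^+(ru)$ consists of the points $\exp_p(rw)$ with $w\in S_p$ and $\langle w,u\rangle\geq0$. The \emph{tube} of radius $r$ about a regular curve $\gamma\colon[a,b]\to M$ is the exponential image of the normal vectors of $\gamma$ of length $r$. As in \cite{CEH}, its radius is called \emph{small} if $\exp$ is defined and is an immersion on the set of normal vectors of length at most $r$. A \emph{cylinder} is a tube about a geodesic segment. By the \emph{total scalar curvature} of such a hypersurface we mean the integral of the scalar curvature of its induced metric. Integrals over immersed submanifolds are taken on the parameter domain.

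Let $v$ be in the domain of $\exp_p$. We identify the tangent spaces along $t\mapsto\exp_p(tv)$ with $T_pM$ by parallel transport. A field of operators $B$ then gives at $\exp_p(v)$ an operator $B_v$ on $T_pM$. The derivative of $\exp_p$ at $v$ becomes the operator $A_v\colon x\mapsto J(1)$, where
\begin{equation}\label{eq:jacobi}
J''+R(J,v)v=0,\qquad J(0)=0,\quad J'(0)=x.
\end{equation}

\begin{definition}
The \emph{volume density} is $\theta(v)=|\det A_v|$. We call $M$ a \emph{D'Atri space} if $\theta(-v)=\theta(v)$ near the origin of every tangent space.
\end{definition}

For $u\in S_p$, let $R_u(r)$ be the operator $R(\,\cdot\,,u)u$ at $\gamma_u(r)$. Then $Y(r)=rA_{ru}$ solves $Y''=-R_uY$ with $Y(0)=0$ and $Y'(0)=I$. Thus $Y''(0)=0$, $Y'''(0)=-R_u(0)$ and $Y^{(4)}(0)=-2R_u'(0)$, which gives
\begin{equation}\label{eq:theta}
A_{ru}=I+O(r^2),\qquad \theta(ru)=1-\frac{\rho(u,u)}{6}r^2-\frac{\nabla_u\rho(u,u)}{12}r^3+O(r^4).
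\end{equation}

We identify symmetric bilinear forms with self-adjoint operators. For a field $B$ of such operators, put $\Div B=\sum_i(\nabla_{e_i}B)e_i$, where $(e_i)$ is an orthonormal basis. The contracted Bianchi identity reads $2\Div\rho=\grad\tau$. If $W$ is a vector field, then taking the Euclidean Laplacian in the variable $x\in T_pM$ shows that
\begin{equation}\label{eq:trace}
\langle(\nabla_xB)x,x\rangle\equiv\langle W,x\rangle\|x\|^2\quad\Longrightarrow\quad \grad\tr B+2\Div B=(n+2)W.
\end{equation}

\section{3-dimensional D'Atri spaces and half-turns}\label{sec:halfturn}

In this section and the next one, $n=3$. For a unit vector $u$, set
\[
E=\frac{\tau}{2}I-\rho,\qquad \kappa(u)=\langle(\nabla_uE)u,u\rangle.
\]
Then $\Div E=0$ and $\langle Eu,u\rangle=K(u^\perp)$, so $\kappa(u)$ is the derivative of $K(\gamma_u'(t)^\perp)$ at $t=0$.

Passing to a double cover changes none of $\kappa$, $A_v$, $E_v$, so in this section we may assume that $M$ is oriented. Write $L_xy=x\times y$, and recall that $[L_x,L_y]=L_{x\times y}$. Since the sectional curvatures determine $R$, we have
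\begin{equation}\label{eq:R}
R(x,y)=-L_{E(x\times y)}.
\end{equation}

\begin{lemma}\label{lem:curl}
Let $B$ be a field of self-adjoint operators.
\begin{enumerate}[label=(\alph*)]
\item If $\tr B$ is constant and $\langle(\nabla_xB)x,x\rangle\equiv0$, then $\nabla_xB\equiv[L_x,P]$ for a field $P$ of traceless self-adjoint operators.
\item If $\nabla_xB\equiv[L_x,P]$ with $P$ self-adjoint, then for every positive orthonormal basis $x,y,u$,
\begin{gather}
[L_x,\nabla_yP]-[L_y,\nabla_xP]=[L_{Eu},B],\label{eq:ricci}\\
\langle(\nabla_uP)u,u\rangle+\det(u,Eu,Bu)=\langle\Div P,u\rangle.\label{eq:ricci_uu}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define $P$ by $(\nabla_xB)y-(\nabla_yB)x=-3P(x\times y)$. By polarization, the cyclic sum of $\langle(\nabla_xB)y,z\rangle$ is zero, so
\[
3\langle(\nabla_xB)y,z\rangle=\langle(\nabla_xB)y-(\nabla_yB)x,z\rangle+\langle(\nabla_xB)z-(\nabla_zB)x,y\rangle.
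\]
This says that $\nabla_xB=L_xP^*-PL_x$. Taking the trace gives $\tr(PL_x)=0$ for all $x$, hence $P=P^*$. Subtracting a multiple of $I$ makes $P$ traceless.

(b) As the cross product is parallel, $\nabla^2_{x,y}B=[L_y,\nabla_xP]$. Thus \eqref{eq:ricci} is the Ricci identity $\nabla^2_{y,x}B-\nabla^2_{x,y}B=[R(y,x),B]$. Evaluate both sides as quadratic forms at $u$, using that $\langle[L_z,H]u,u\rangle=2\det(u,z,Hu)$ for self-adjoint $H$. The result is
\[
\langle(\nabla_yP)y+(\nabla_xP)x,u\rangle=\det(u,Eu,Bu),
\]
which is \eqref{eq:ricci_uu}.
\end{proof}

\begin{lemma}\label{lem:system}
If $\kappa\equiv0$, then there is a field $C$ of self-adjoint operators such that
\begin{equation}\label{eq:system}
\nabla_xE=[L_x,C],\qquad \nabla_xC=[L_x,D],\qquad\text{where } D=(\tr E)E-E^2.
\end{equation}
At each point, every eigenvector of $E$ is an eigenvector of $C$, and $E$ has a multiple eigenvalue.
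\end{lemma}

\begin{proof}
By \eqref{eq:trace}, $\tr E$ is constant, so Lemma \ref{lem:curl}(a) gives a traceless $C$ satisfying the first equation. For $(B,P)=(E,C)$, formula \eqref{eq:ricci_uu} reads $\langle(\nabla_uC)u,u\rangle=\langle\Div C,u\rangle$. Then \eqref{eq:trace} yields $2\Div C=5\Div C$, so $\Div C=0$ and Lemma \ref{lem:curl}(a) applies to $C$ as well. Writing $\nabla_xC=[L_x,\tilde C]$, we see that the left side of \eqref{eq:ricci} is $[[L_x,L_y],\tilde C]=\nabla_uC$. Therefore
\[
\nabla_uC=[L_{Eu},E]=[L_u,D].
\]
The last step uses $L_{Eu}=(\tr E)L_u-EL_u-L_uE$, which is immediate in an eigenbasis of $E$. This proves \eqref{eq:system}.

In particular, $(\nabla_uE)u=u\times Cu$ and $(\nabla_uC)u=u\times Du$. Hence
\[
\langle(\nabla_uD)u,u\rangle=-2\langle u\times Cu,Eu\rangle=2\det(u,Eu,Cu),
\]
and \eqref{eq:ricci_uu} for $(B,P)=(C,D)$ becomes $3\det(u,Eu,Cu)=\langle\Div D,u\rangle$. The left side vanishes on an eigenbasis of $E$, so $\Div D=0$. This gives the first of the identities
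\begin{equation}\label{eq:algebra}
\det(u,Eu,Cu)=0,\qquad \|u\times Cu\|^2=\langle u\times Eu,u\times Du\rangle,
\end{equation}
and the second is its derivative along $\gamma_u$. By homogeneity, they hold for vectors $u$ of any length.

The second identity shows that eigenvectors of $E$ are eigenvectors of $C$. Take an orthonormal basis with $Ee_i=k_ie_i$ and $Ce_i=c_ie_i$, and suppose that the $k_i$ are distinct. For $u=e_1+e_2+e_3$, the first identity says that the three points $(k_i,c_i)$ lie on a line. Let $\lambda$ be its slope. For $u=e_1+e_2$, the second identity says that $(c_2-c_1)^2=k_3(k_2-k_1)^2$, so $k_3=\lambda^2$. In the same way $k_1=k_2=\lambda^2$, a contradiction.
\end{proof}

By a \emph{half-turn} of $T_pM$ we mean a rotation through the angle $\pi$ about a line through the origin.

\begin{theorem}\label{thm:halfturn}
The following properties of a $3$-dimensional Riemannian manifold $M$ are equivalent.
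\begin{enumerate}[label=(\roman*)]
\item $M$ has the D'Atri property.
\item $\kappa\equiv0$.
\item For every $p\in M$ and $u\in S_p$, there is a half-turn $Q$ of $T_pM$ such that $Qu=-u$, and
\[
A_{Qv}=QA_vQ^{-1},\qquad E_{Qv}=QE_vQ^{-1}
\]
whenever $v$ and $Qv$ belong to the domain of $\exp_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
If (i) holds, then $\nabla_u\rho(u,u)\equiv0$ by \eqref{eq:theta}, so $\tau$ is constant by \eqref{eq:trace}, and (ii) follows.

Assume (ii). At $p$, the operator $E$ has an eigenspace of dimension at least $2$, hence an eigenvector orthogonal to $u$. The half-turn $Q$ about this vector reverses $u$, and commutes with both $E$ and $C$ at $p$ by Lemma \ref{lem:system}. By \eqref{eq:system}, the pair $(E_{tv},C_{tv})$ solves the ordinary differential equation
\[
E'=[L_v,C],\qquad C'=[L_v,(\tr E)E-E^2].
\]
As $QL_vQ^{-1}=L_{Qv}$, its conjugate by $Q$ solves the same initial value problem as $(E_{tQv},C_{tQv})$. Thus $E_{tQv}=QE_{tv}Q^{-1}$ for $0\leq t\leq1$. By \eqref{eq:R}, $Q$ then maps the solution of \eqref{eq:jacobi} for $(v,x)$ to the solution for $(Qv,Qx)$, so $A_{Qv}Q=QA_v$. This proves (iii).

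Finally, (iii) with $v=ru$ gives $\theta(-ru)=\theta(ru)$, which is (i).
\end{proof}

\section{The total scalar curvature of hemispheres, tubes and cylinders in dimension 3}\label{sec:tubes}

Let $u\in S_p$, and suppose that $\exp_p$ immerses the disc $\Delta(u,r)=\{v\in u^\perp:\|v\|\leq r\}$. Let $N$ be the radial unit vector field of the immersed disc, and let $\nu$ be its unit normal field equal to $u$ at the center. Define the flux
\[
\Phi(u,r)=\int_{\Delta(u,r)}\rho(N,\nu)\id\mu=-\int_{\Delta(u,r)}\langle EN,\nu\rangle\id\mu,
\]
where $\mu$ is the area measure induced from $M$.

\begin{lemma}\label{lem:flux}
In any $3$-dimensional Riemannian manifold,
\begin{enumerate}[label=(\alph*)]
\item the hemisphere $\mathcal S^+(ru)$ has total scalar curvature $4\pi-2\Phi(u,r)$;
\item the tube of small radius $r$ about $\gamma\colon[a,b]\to M$ has total scalar curvature $2\Phi(\gamma'(b),r)-2\Phi(\gamma'(a),r)$;
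\item $\Phi(u,r)=\frac{\pi}{3}\kappa(u)r^3+O(r^4)$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take an orthonormal basis $x,y$ of $u^\perp$, put $w=x\cos\varphi+y\sin\varphi$, and parameterize the disc by $(s,\varphi)\mapsto\exp_p(sw)$. Let $T$ be the unit vector in the direction of $\partial_\varphi=sA_{sw}w'$. The orthonormal frame $(N,T,\nu)$ extends smoothly to $s=0$, where it equals $(w,w',u)$. Since $\nabla_sN=0$, the vector $\nabla_sT$ is a multiple of $\nu$, and $\nabla_s\nu$ is a multiple of $T$. Consequently,
\[
\partial_s\langle\nabla_\varphi T,\nu\rangle-\partial_\varphi\langle\nabla_sT,\nu\rangle=\langle R(N,\partial_\varphi)T,\nu\rangle=\rho(N,\nu)\|\partial_\varphi\|.
\]
At $s=0$, we have $\langle\nabla_\varphi T,\nu\rangle=\langle w'',u\rangle=0$, so integration gives
\begin{equation}\label{eq:boundary}
\Phi(u,r)=\int_0^{2\pi}\langle\nabla_\varphi T,\nu\rangle\big|_{s=r}\id\varphi.
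\end{equation}

The circle $s=r$ bounds $\mathcal S^+(ru)$, and the circles belonging to $u=\gamma'(a)$ and $u=\gamma'(b)$ bound the tube. By the Gauss lemma, $N$ is normal to these surfaces. Thus $\nu$ is tangent to them, and \eqref{eq:boundary} is the total geodesic curvature of the boundary circle with respect to $\nu$. The vector $\nu$ points into the hemisphere, into the tube at $a$, and out of the tube at $b$. Indeed, this is clear for radii near $0$, and it persists by continuity since the surfaces of all radii up to $r$ are immersed. The scalar curvature of a surface is twice its Gauss curvature, so (a) and (b) are the Gauss--Bonnet formulas for a disc and an annulus.

For (c), note that $N=w$, $\nu=u+O(s^2)$ and $\|\partial_\varphi\|=s+O(s^3)$ by \eqref{eq:theta}. Hence
\begin{align*}
\Phi(u,r)&=-\int_0^r\int_0^{2\pi}\big(s\langle Ew,u\rangle+s^2\langle(\nabla_wE)w,u\rangle\big)\id\varphi\id s+O(r^4)\\
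&=-\frac{\pi r^3}{3}\langle(\nabla_xE)x+(\nabla_yE)y,u\rangle+O(r^4).
\end{align*}
The last inner product equals $-\kappa(u)$, because $\Div E=0$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}[{\cite[Thm.~4.1]{CEH}}]\label{thm:tubes}
The following properties of a $3$-dimensional Riemannian manifold $M$ are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M$ has the D'Atri property.
\item Every geodesic hemisphere has total scalar curvature $4\pi$.
\item Every tube of small radius about a regular curve has total scalar curvature $0$.
\item Tubes of the same small radius about regular curves of the same length have the same total scalar curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). Given $u\in S_p$, take the half-turn $Q$ of Theorem \ref{thm:halfturn} and an orthonormal basis $x,y,u$ with $Qx=x$ and $Qy=-y$. Orienting $T_pM$ by this basis, we can write the flux as the Lebesgue integral
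\[
\Phi(u,r)=-\int_{\Delta(u,r)}\det\Big(E_v\frac{v}{\|v\|},\,A_vx,\,A_vy\Big)\id v.
\]
The integrand changes sign when $v$ is replaced by $Qv$. Thus $\Phi(u,r)=0$ whenever it is defined, and Lemma \ref{lem:flux} gives (ii) and (iii). Clearly, (iii) implies (iv).

By Theorem \ref{thm:halfturn}, it remains to derive $\kappa\equiv0$ from each of (ii) and (iv). For (ii), this is immediate from Lemma \ref{lem:flux}(a) and (c). If (iv) holds, then by Lemma \ref{lem:flux}(b) and (c), the difference $\kappa(\gamma'(t))-\kappa(\gamma'(0))$ is the same for all unit speed curves $\gamma$ defined on $[0,t]$. Hence its derivative at $t=0$ does not depend on $\gamma$. If $\gamma$ has initial velocity $u\in S_p$ and initial acceleration $z$, this derivative is
\[
\langle(\nabla^2_{u,u}E)u,u\rangle+\mathrm d(\kappa|_{S_p})_u(z).
\]
As $z$ can be any vector orthogonal to $u$, the function $\kappa|_{S_p}$ is constant. It is also odd, so it is zero.
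\end{proof}

\begin{theorem}[{\cite[Thm.~4.2]{CEH}}]\label{thm:cylinders}
Suppose that in a $3$-dimensional Riemannian manifold $M$, cylinders of the same small radius about geodesic segments of the same length have the same total scalar curvature.
\begin{enumerate}[label=(\roman*)]
\item There is a constant $a\in\mathbb R$ such that $K(\gamma_u'(t)^\perp)=at^2+\kappa(u)t+K(u^\perp)$ along every unit speed geodesic $\gamma_u$.
\item If $M$ is complete and has bounded sectional curvature, then it is a D'Atri space.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $k_u(t)=K(\gamma_u'(t)^\perp)$, so that $k_u'(t)=\kappa(\gamma_u'(t))$. By Lemma \ref{lem:flux}(b) and (c), the difference $k_u'(t)-k_u'(0)$ is the same for all $u$ for which $\gamma_u$ is defined on $[0,t]$. Thus $k_u''(0)$ is a constant $2a$ independent of $u$. Replacing $u$ by $\gamma_u'(t)$ gives $k_u''\equiv2a$, which proves (i). Under the assumptions of (ii), each $k_u$ is a bounded polynomial on $\mathbb R$. Hence $\kappa\equiv0$, and Theorem \ref{thm:halfturn} applies.
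\end{proof}

\section{D'Atri spaces and hemispheres in arbitrary dimension}\label{sec:any}

This supplement follows the plan of \cite[Sec.~3]{CEH}, with three changes. The Riccati equation replaces the Steiner formula, uniqueness for a linear differential equation replaces the induction on coefficients, and the required property of the hemispherical transform is proved directly. For the last step we combine Grothendieck's arcsine identity with the positivity argument of I.~J.~Schoenberg \cite{Schoenberg}; see R.~Lyons \cite{Lyons} for the same averaging and for another proof without spherical harmonics.

We quote Szab\'o's theorem \cite[Ch.~2, Thm.~1.1]{Szabo} that a Riemannian manifold with $\nabla_x\rho(x,x)\equiv0$ is real analytic. It serves only to extend the evenness of $\theta$ from a neighborhood of the origin up to the injectivity radius.

For $v\in T_pM$ with $0<\|v\|<\inj(p)$, let $\tau^S(v)$ be the scalar curvature at $\exp_p(v)$ of the geodesic sphere about $p$ through that point.

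\begin{theorem}[{\cite[Thm.~3.1]{CEH}}]
In any dimension $n\geq3$, the following properties are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $M$ has the D'Atri property.
\item The function $\tau^S\theta$ is even.
\item On each geodesic sphere, all hemispheres have the same total scalar curvature.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $u\in S_p$ and restrict $Y(r)=rA_{ru}$ to $u^\perp$. For $0<r<\inj(p)$, its determinant is $f_u(r)=r^{n-1}\theta(ru)$, and $S=Y'Y^{-1}$ is the shape operator of the geodesic sphere. We have $f_u'=f_u\tr S$ and $S'=-S^2-R_u$. Together with the Gauss equation $\tau^S=\tau-2\rho(\gamma_u',\gamma_u')+(\tr S)^2-\tr S^2$, this gives
\[
\tau^S(ru)f_u=f_u''+qf_u,\qquad\text{where } q=\tau\circ\gamma_u-\rho(\gamma_u',\gamma_u').
\]
Put $g=f_u-f_{-u}$ and $h=\tau^S(ru)f_u-\tau^S(-ru)f_{-u}$. The function $g$ is smooth at $0$, and by \eqref{eq:theta}, $g=-\frac16\nabla_u\rho(u,u)r^{n+2}+O(r^{n+3})$. Thus, with $c=1+(n+1)(n+2)/12$,
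\[
h=g''+q(-r)g+\big(q(r)-q(-r)\big)f_u=2\big(\nabla_u\tau-c\nabla_u\rho(u,u)\big)r^n+O(r^{n+1}).
\]
Either of (i) and (ii) therefore implies $\nabla_u\rho(u,u)=\lambda\nabla_u\tau$ for all unit vectors $u$, with $\lambda=0$ or $\lambda=1/c$, respectively. In both cases $(n+2)\lambda\neq2$, since $2c-(n+2)=(n-1)(n-2)/6$. By \eqref{eq:trace}, $\tau$ is constant and $\nabla_u\rho(u,u)\equiv0$. Hence $q$ is constant, and
\[
h=g''+qg,\qquad g(0)=g'(0)=0.
\]
So $h\equiv0$ if and only if $g\equiv0$. By Szab\'o's theorem, $g\equiv0$ as soon as $g$ vanishes near $0$. This proves that (i) and (ii) are equivalent.

Fix $p$ and $r$, and let $F(v)=\tau^S(rv)f_v(r)$ for $v\in S_p$. The total scalar curvature of a geodesic hemisphere is the integral of $F$ over the corresponding half of $S_p$, so (ii) implies (iii). Conversely, (iii) gives $\int_{S_p}F(v)\sgn\langle u,v\rangle\id v=0$ for every $u\in S_p$. Square this equation and average over $u$. A random hyperplane $u^\perp$ separates $v$ and $w$ with probability $\frac1\pi\arccos\langle v,w\rangle$, so the average of $\sgn\langle u,v\rangle\sgn\langle u,w\rangle$ is $\frac2\pi\arcsin\langle v,w\rangle$. The series $\arcsin t=\sum_{k\geq0}\alpha_kt^{2k+1}$ has positive coefficients and converges uniformly on $[-1,1]$, and we obtain
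\[
0=\int_{S_p}\int_{S_p}F(v)F(w)\arcsin\langle v,w\rangle\id v\id w=\sum_{k\geq0}\alpha_k\Big\|\int_{S_p}F(v)\,v^{\otimes(2k+1)}\id v\Big\|^2.
\]
All odd moments of $F$ vanish, so the odd part of $F$ is orthogonal to every polynomial. By the Weierstrass approximation theorem, $F$ is even.
\end{proof}

\end{document}
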